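# Path-Dependent SDEs with Hidden Variables: Minimax Estimation by Signature Matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The observed coordinates of a partially observed diffusion solve a path-dependent SDE. We determine the minimax exponent for learning this SDE when the hidden part of the system is unknown. Suppose that $m$ coordinates are observed, that hidden and observed coordinates drive each other, and that all carry additive Brownian noise. Let the coefficients be bounded, periodic and $C^s$ in the observed variables, and merely measurable in the hidden ones. Then the minimax Kullback–Leibler risk from $N$ trajectories is $N^{-2s/(2s+m)+o(1)}$ in every hidden dimension. This is the rate for a fully observed Markov diffusion in dimension $m$. For hidden Markov processes whose semigroup satisfies $\|\partial_tP_t\|\lesssim t^{-\beta}$, which include hypoelliptic diffusions, the optimal exponent is $\min\{2s/(2s+m),1/\beta\}$. One estimator attains all of these rates. It matches expected Volterra signatures by solving linear equations, returns a non-explosive SDE, and is consistent for every bounded path-dependent drift. For elliptic systems on a torus, the exponent $2s/(2s+m)$ also governs prediction along a single trajectory of growing length.

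## 1. Introduction

Stochastic differential equations (SDEs) are usually fitted to data under the assumption that the observed process is Markov. For the equation $dY_t=h(Y_t)\,dt+dW_t$ in $\mathbb R^m$, the statistical theory is mature. A drift of smoothness $s$ can be learned from $N$ trajectories, or from one ergodic trajectory of length $N$, with squared error of order $N^{-2s/(2s+m)}$ up to logarithms [6, 8, 12, 17].

The Markov assumption fails when part of the system is not measured. Consider
$$dX_t=a(X_t,Y_t)\,dt+d\tilde B_t,\qquad dY_t=h(X_t,Y_t)\,dt+d\tilde W_t,\tag{1.1}$$
where $Y\in\mathbb R^m$ is observed, $X\in\mathbb R^d$ is hidden, and $\tilde B,\tilde W$ are independent Brownian motions. In its own filtration, $Y$ solves the *path-dependent* SDE
$$dY_t=b_t(Y_{[0,t]})\,dt+dW_t,\qquad b_t=\mathbb E\big[h(X_t,Y_t)\mid Y_{[0,t]}\big].\tag{1.2}$$
To forecast or simulate $Y$ one needs $b$. Estimating it directly is a regression problem on an infinite-dimensional space. Estimating $(a,h)$ first is an inverse problem for non-identifiable functions of $m+d$ variables, with $d$ unknown.

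Path signatures offer a third route. Linear signature SDEs [7] have coefficients that are linear in the iterated integrals of the solution. Semnani, Guan, Robeva and Lee [20], motivated in part by hidden coordinates, extended the expected signature matching method of [19] to these equations. For a correctly specified finite model, a small driving signal and an invertible Jacobian, they showed that a polynomial system has a root near the true parameter. They present this as a step toward a general framework for estimating path-dependent dynamics.

Such a framework has to say how much data is needed when the truth is not a finite signature model. We answer this question for the drift, with three results.

**Hidden Variables Do Not Change the Rate.** We apply signature matching to the likelihood ratio of $Y$ instead of to its coefficients. This makes the matching equations linear. The fitted drift is a clipped ratio of two signature functionals.

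**Theorem 1.1 (Informal).** *Fix any horizon $T$. There is an estimator $\hat b$, depending only on $N$ trajectories and a bound on the drift, that is consistent for every bounded path-dependent drift. Suppose that $a,h$ in (1.1) are bounded, measurable in $x$, and periodic and uniformly $C^s$ in $y$. Then, for every $d$, every law of $X_0$ and every $\varepsilon>0$,*
$$\mathbb E\int_0^T|\hat b_t-b_t|^2dt\le CN^{-\frac{2s}{2s+m}+\varepsilon}.$$
*The exponent $2s/(2s+m)$ is optimal.*

If $X$ is a bounded perturbation of a stationary gradient diffusion, even the constant $C$ is independent of $d$, and also of the potential (Example 3.3).

**The Role of the Hidden Noise.** The hidden process affects the exponent only through the speed at which its semigroup $P_t$ smooths.

**Theorem 1.2 (Informal).** *Replace the hidden Brownian motion by a Markov process on any state space, with $\|\partial_tP_t\|\le Mt^{-\beta}$ for some $\beta\ge1$ and with the usual gradient bound in the directions of feedback. The minimax risk over such systems is*
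$$N^{-\min\left\{\frac{2s}{2s+m},\,\frac1\beta\right\}+o(1)},$$
*and the same estimator attains it without knowing $s$, $\beta$ or $M$.*

Elliptic and reversible processes have $\beta=1$. A diffusion satisfying Hörmander's condition with brackets of weight at most $\ell$ has $\beta=\max\{1,\ell/2\}$. The precise statements are Theorems 5.3 and 6.3.

**A Single Long Trajectory.** The proof of these results uses the factorial decay of iterated integrals, so its constants grow with $T$. A further argument shows that the conclusion survives on long horizons.

**Theorem 1.3 (Informal).** *Let $X$ in (1.1) take values in a torus of any dimension. From one trajectory, $b$ can be predicted online with cumulative squared error $n^{m/(2s+m)+o(1)}$ on $[0,n]$. This exponent is optimal.*

We are not aware of earlier minimax rates for (1.2) with an unknown hidden diffusion. For signatures, [4] proves universal approximation of path-dependent dynamics, [27] gives approximation and regression rates for integral functionals of an observed diffusion, and [2] gives regression rates when the target lies in the Hilbert space of the signature kernel. The minimax results [9, 11] for hidden Markov models concern finitely many hidden states.

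Several of our tools are known. Our features are Itô versions of the Volterra signature of [10]. Expansions of the Zakai equation [25] in iterated integrals appear in [15, 18], where the model is given. We truncate them as in the theory of sparse grids [3]. Our estimator is of orthogonal series type; see [5] for orthogonal signature expansions. Theorem 1.3 uses the projection identity of Mori and Zwanzig [16, 26], filter stability [1], and the mixture bound of [24].

The new ingredients are Theorem 4.2 and Lemma 7.3. The first bounds the number of signature coordinates needed to approximate a filter with feedback, with an exponent that does not involve the hidden dimension. The second transfers this bound to long horizons.

Throughout, the observed noise is a standard Brownian motion, the drift is bounded, and paths are observed continuously. We estimate the law of $Y$, not the hidden coefficients, and we do not determine the subpolynomial factors. Notation is collected in Appendix A, and lemmas and propositions are proved in Appendix B.

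## 2. Preliminaries

### 2.1. Path-Dependent SDEs

Let $\mu$ be Wiener measure on $\mathbb R^m$-valued paths on $[0,T]$ started at $0$. Let $Y$ be the canonical process and $(\mathcal F_t)$ its augmented filtration. We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$, and $\mathbb H$ for the Hilbert space of real progressive processes in $L^2(dt\otimes\mu)$.

Fix $H>0$. An *admissible drift* is an $\mathbb R^m$-valued progressive process $b$ with $|b|\le H$. Put
$$L_t=\exp\Big(\int_0^tb_v\cdot dY_v-\frac12\int_0^t|b_v|^2dv\Big),\qquad D_t=L_tb_t,$$
so that $L_t=1+\int_0^tD_v\cdot dY_v$. By Girsanov's theorem, $\mathbb P_b=L_T\,\mu$ is the law of the weak solution of $dY_t=b_t\,dt+dW_t$. Each positive or negative moment of $L_t$ is bounded in terms of $H$ and $T$.

We measure error by
$$\mathcal R(b,b')=\mathbb E_b\int_0^T|b_t-b'_t|^2dt .$$
If $b'$ is admissible, this equals $2\,\mathrm{KL}(\mathbb P_b\,\|\,\mathbb P_{b'})$. We also use the Hellinger distance $\mathfrak h(b,b')=\|\sqrt{L_T}-\sqrt{L'_T}\|_2$.

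**Lemma 2.1.** *There is $c=c(H,T)>0$ such that $c\,\mathcal R(b,b')\le\mathfrak h(b,b')^2\le\frac12\mathcal R(b,b')$ for all admissible $b,b'$.*

### 2.2. Volterra Signatures

A *covariate* is a known progressive process $U$ with values in $[0,1]^r$, where $r\ge0$. The main example is $U_t=Y_t\bmod 1$, with $r=m$. No regularity of $U$ is needed, so it may also contain time, delayed values of $Y$, or clipped signature coordinates.

Write $Y^0_t=t$. Given bounded functions $\varphi_i$ on $(0,T]$ and $\psi_i$ on $[0,1]^r$, and letters $j_i\in\{0,\dots,m\}$, define
$$\Psi^0_t=\psi_0(U_t)\varphi_0(t),\qquad \Psi^i_t=\psi_i(U_t)\int_0^t\varphi_i(t-v)\,\Psi^{i-1}_v\,dY^{j_i}_v .$$
We call $\Psi^k$ a *coordinate of order $k$*. When all $\varphi_i$ and $\psi_i$ equal $1$, it is a coordinate of the time-augmented Itô signature.

We choose $\varphi_i$ and $\psi_i$ from two increasing families of spaces, indexed by $l\ge0$.

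- Cut each interval $(2^{-i-1}T,2^{-i}T]$, $0\le i<l^2$, into $2^l$ equal pieces. The space $\mathcal T_l$ consists of the functions that are polynomials of degree at most $l$ on each piece and vanish on $(0,2^{-l^2}T]$.
- The space $\mathcal U_l$ consists of the functions that are polynomials of degree at most $l$ on each dyadic cube of side $2^{-\lfloor l/r\rfloor}$. For $r=0$ it consists of the constants.

Both have dimension at most $(l+1)^{r+3}2^l$. For such kernels, the stochastic convolutions above are finite combinations of ordinary stochastic integrals at shifted times, so they have continuous versions. If $\varphi_i\in\mathcal T_{l_i}$ and $\psi_i\in\mathcal U_{l_i'}$, we say that $\Psi^k$ has *resolution* $\sum_{i=0}^k(l_i+l_i')$.

**Definition 2.2.** For $J\ge1$, let $V_J\subset\mathbb H$ be the span of the coordinates of resolution at most $J$ and order at most $k_J=\lceil J/\sqrt{\log(J+2)}\,\rceil$.

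**Lemma 2.3.** *For every $\eta>0$, the space $V_J$ is spanned by at most $C_\eta2^{(1+\eta)J}$ coordinates, whose defining data do not depend on $U$. For every $\xi\in\mathbb H$, $\operatorname{dist}(\xi,V_J)\to0$ as $J\to\infty$.*

## 3. Path-Dependent SDEs with Hidden Variables

### 3.1. Hidden Systems

A *reference signal* is a progressively measurable, time-homogeneous Markov process $X$ on a measurable space $\mathcal X$, together with a $d$-dimensional Brownian motion $B$, where $d\ge0$. Both refer to one filtered probability space, with measure $\mathbb Q$. We write $\nu$ for the law of $X_0$ and $P_t$ for the jointly measurable transition semigroup.

Let $M\ge1$. Let $E$ be one of the following spaces:

- the bounded measurable functions on $\mathcal X$, with the supremum norm;
- $L^2(\pi)$, where $\pi$ is a probability measure with $\operatorname{Law}(X_t)\le M\pi$ for $t\le T$.

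Let $E_d$ be the corresponding space of $\mathbb R^d$-valued functions, with the Euclidean norm on $\mathbb R^d$.

**Definition 3.1.** Let $\beta\ge1$. The signal is *$(\beta,M)$-smoothing* if, for some such $E$, the following hold on $(0,T]$.

1. $P_t$ acts on $E$ and is differentiable in operator norm, with $\|P_t\|\le M$ and $\|P_t'\|\le Mt^{-\beta}$.
2. There are operators $G_t:E\to E_d$ with $G_{t+v}=G_tP_v$ and $\|G_t\|\le Mt^{-1/2}$, such that for all bounded $f$ and square integrable progressive $\zeta$,
$$\mathbb E_{\mathbb Q}\Big[f(X_t)\int_0^t\zeta_v\cdot dB_v\Big]=\mathbb E_{\mathbb Q}\int_0^t\zeta_v\cdot G_{t-v}f(X_v)\,dv .\tag{3.1}$$

For a diffusion with noise term $\sigma(X)\,dB$ and smooth $P_tf$, Itô's formula gives (3.1) with $G_t=\sigma^\top\nabla P_t$. The second condition is empty when $d=0$.

**Definition 3.2.** A *hidden system* in the class $\mathcal C(s,\beta,M)$, where $s>0$, consists of a $(\beta,M)$-smoothing signal and a measurable map
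$$(h,a):\mathcal X\times[0,1]^r\to\mathbb R^m\times\mathbb R^d$$
with $|h|\le H$ and $\sup_x\|(h,a)(x,\cdot)\|_{C^s}\le M$. The $C^s$ norm bounds the derivatives of order at most $s_0=\lceil s\rceil-1$, and the $(s-s_0)$-Hölder constants of those of order $s_0$, all in Euclidean norm.

On the product space with measure $\mathbb Q\otimes\mu$, let $Z$ be the stochastic exponential of
$$\int h(X_t,U_t)\cdot dY_t+\int a(X_t,U_t)\cdot dB_t .$$
The law of the system is $Z_T\,(\mathbb Q\otimes\mu)$. Under it, $Y$ has drift $h(X,U)$ and $B$ has drift $a(X,U)$. Thus $a$ is the feedback from the observation to the hidden state.

**Example 3.3.**

(a) *Brownian motion.* Let $X=X_0+B$ on $\mathbb R^d$ or on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, with any $\nu$. Differentiating the heat kernel gives $\|P_t'\|\le\sqrt{d/2}\,/t$ and $\|\nabla P_t\|\le t^{-1/2}$ in the supremum norm. So $\beta=1$, and $U=Y\bmod1$ gives (1.1).

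(b) *Reversible processes.* Let $dX=-\nabla\Phi(X)\,dt+dB$, with $\Phi$ smooth and $X_0\sim\pi\propto e^{-2\Phi}$. On $L^2(\pi)$, the spectral theorem gives $\|P_t'\|\le1/(et)$ and $\|\nabla P_t\|^2\le1/(et)$. So the signal is $(1,1)$-smoothing for every $d$ and $\Phi$. Without feedback, the same holds for any stationary reversible Markov process with a strongly continuous semigroup.

(c) *Hypoelliptic diffusions.* Let $dX=\mathsf V_0(X)\,dt+\sum_i\mathsf V_i(X)\circ dB^i$, where the fields and all their derivatives are bounded. Give $\mathsf V_0$ weight $2$ and the other fields weight $1$, and add weights in brackets. Suppose that the fields and brackets of weight at most $\ell$, other than $\mathsf V_0$ itself, span uniformly. The Kusuoka–Stroock estimates [13, 14] state that applying such brackets, of total weight $w$, to $P_tf$ gives a function bounded by $Ct^{-w/2}\|f\|_\infty$. The field $\mathsf V_0$ is a combination of these brackets with bounded coefficients. Hence the signal is smoothing with $\beta=\max\{1,\ell/2\}$.

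(d) *Stable motion with drift.* Let $\beta>1$, $d=0$ and $X_t=t+S_t$, where $S$ is a stable subordinator of index $1/\beta$. The density of $X_t$ is $t^{-\beta}g((x-t)t^{-\beta})$, with $g$ smooth and unimodal [23]. Its time derivative has $L^1$ norm at most $t^{-\beta}\|g'\|_{L^1}+\beta t^{-1}\|(xg)'\|_{L^1}$, and both norms are finite by unimodality. So the signal is $(\beta,M_0)$-smoothing for some $M_0=M_0(\beta,T)$.

### 3.2. The Observed Equation

Define the unnormalized filter $\rho_t(f)=\mathbb E_{\mathbb Q}[f(X_t)Z_t]$, which is a functional of $Y$. Define operators
$$A_j(u)f=h_j(\cdot,u)f,\quad R_j(t)=P_t\quad(1\le j\le m),\qquad A_0(u)g=a(\cdot,u)\cdot g,\quad R_0(t)=G_t .$$
The next statement is the Zakai equation in mild form.

**Proposition 3.4.** *We have $|\rho_t(f)|\le\Sigma_t\|f\|_E$, where $\sup_t\|\Sigma_t\|_p\le C(p,M,T)$ for every $p$. For $f\in E$,*
$$\rho_t(f)=\nu(P_tf)+\sum_{j=0}^m\int_0^t\rho_v\big(A_j(U_v)R_j(t-v)f\big)\,dY^j_v .\tag{3.2}$$
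*The law of $Y$ is $\mathbb P_b$ for an admissible drift $b$, with $L_t=\rho_t(1)$ and $D^j_t=\rho_t(A_j(U_t)1)$.*

## 4. Picard Iterations as Signature Functionals

All rates are expressed through the number
$$\kappa=\max\{r/s,\ 2(\beta-1)\}.$$
We show that $\delta^{-\kappa-o(1)}$ fixed coordinates approximate every system in $\mathcal C(s,\beta,M)$ to accuracy $\delta$. The hidden space is never discretized. We expand only in the variables $u$ and $t$ of (3.2), with operators as coefficients.

**Lemma 4.1.** *Let $\gamma_1>0$ satisfy $\gamma_1\kappa<1$, and let $(\beta-1)\gamma_1<\alpha<\frac12$. Put $\alpha_0=\alpha+\frac12$, and $\alpha_j=\alpha$ for $j\ge1$. There are operator-valued functions $A_j^l(u)$ and $R_j^l(t)$, $l\ge0$, such that for all $n\ge-1$,*
$$\Big\|A_j(u)-\sum_{l\le n}A_j^l(u)\Big\|\le C2^{-\gamma_1n},\qquad\Big\|R_j(t)-\sum_{l\le n}R_j^l(t)\Big\|\le C2^{-\gamma_1n}t^{-\alpha_j}.$$
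*Each $A_j^l$ is a finite combination of fixed bounded operators with coefficients in $\mathcal U_l$, of degree at most $s_0$ on each cube. Each $R_j^l$ is such a combination with coefficients in $\mathcal T_l$.*

**Theorem 4.2.** *Let $p\ge2$, and let $\gamma>0$ satisfy $\gamma\kappa<1$. There are $\alpha<\frac12$ and $C$, depending only on $p,\gamma,m,r,s,\beta,M,T$, with the following property. For a system in $\mathcal C(s,\beta,M)$, let $F$ be a component of $D$, or the process $\rho(f)$ with $\|f\|_E\le1$. For each $J$ there is $F^J\in V_J$ with*
$$\|F_t-F^J_t\|_p\le Ct^{-\alpha}2^{-\gamma J},\qquad0<t\le T .$$
*The coefficients of $F^J$ do not depend on $U$. In particular, $\operatorname{dist}(D,V_J^m)\le C2^{-\gamma J}$ in $\mathbb H^m$.*

*Proof.* Choose $\gamma<\gamma_3<\gamma_2<\gamma_1$ with $\gamma_1\kappa<1$, and take $\alpha$ as in Lemma 4.1. Enlarge $p$ so that $\gamma_1-1/p\ge\gamma_2$.

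Itô integrals with values in $E^*$ need not be controlled in norm, so we work with a weak norm. Let $\mathfrak B$ be the Banach space of linear maps $\xi$ from $E$ to progressive processes, taken up to modification, for which
$$\|\xi\|_\lambda=\sup_{0<t\le T}\ \sup_{\|f\|\le1}\ t^\alpha e^{-\lambda t}\|\xi_t(f)\|_p<\infty .$$
The parameter $\lambda\ge1$ is chosen at the end, and no constant $C$ depends on it. By Proposition 3.4, $\rho\in\mathfrak B$.

*Step 1: substituting the covariate.* Write
$$A_j^l(u)=\sum_Q\sum_{|\mathbf k|\le s_0}\mathbf 1_Q(u)\Big(\frac{u-u_Q}{\operatorname{side}(Q)}\Big)^{\mathbf k}A_{Q,\mathbf k},$$
where $Q$ runs over at most $2^l$ cubes, with centres $u_Q$. Each $A_{Q,\mathbf k}$ is a fixed linear combination of boundedly many values of $A_j^l$. Hence $\|A_{Q,\mathbf k}\|\le C2^{-\gamma_1l}$.

For deterministic $g$, define $\xi_t(A_j^l(U_t)g)$ by this finite expansion. Only one cube contributes at a time, so its absolute value is at most $\sum_{\mathbf k}\max_Q|\xi_t(A_{Q,\mathbf k}g)|$. A maximum of $2^l$ variables costs at most a factor $2^{l/p}$ in $L^p$. Therefore
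$$\|\xi_t(A_j^l(U_t)g)\|_p\le C2^{-\gamma_2l}\,t^{-\alpha}e^{\lambda t}\|\xi\|_\lambda\|g\|.\tag{4.1}$$

*Step 2: one Picard step.* Define
$$(\mathcal Q_{l,l'}\xi)_t(f)=\sum_{j=0}^m\int_0^t\xi_v\big(A_j^l(U_v)R_j^{l'}(t-v)f\big)\,dY_v^j .$$
This is a finite sum of scalar convolutions with kernels in $\mathcal T_{l'}$. For $0\le x,y<1$, splitting the integral at $t/2$ gives
$$\int_0^tv^{-x}(t-v)^{-y}e^{-\lambda(t-v)}dv\le Ct^{-x}\lambda^{y-1}.$$
For $j\ge1$, apply the Burkholder and Minkowski inequalities, then (4.1), then this bound with $x=y=2\alpha$. For $j=0$, apply Minkowski's inequality, (4.1), and this bound with $x=\alpha$ and $y=\alpha+\frac12$. Together these give
$$\|\mathcal Q_{l,l'}\xi\|_\lambda\le C\lambda^{\alpha-1/2}\,2^{-\gamma_2(l+l')}\|\xi\|_\lambda.\tag{4.2}$$
The initial terms $\sigma^l_t(f)=\nu(R_1^l(t)f)$ satisfy $\|\sigma^l\|_\lambda\le C2^{-\gamma_1l}$.

*Step 3: the Picard series.* The sum $\sum_{l,l'\le n}\mathcal Q_{l,l'}\rho$ is the integral term of (3.2), with $A_jR_j(t-v)$ changed by at most $C2^{-\gamma_1n}(t-v)^{-\alpha_j}$ in operator norm. By the pathwise bound in Proposition 3.4, it converges to that integral term in $L^p$. Hence
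$$\rho=\sum_l\sigma^l+\sum_{l,l'}\mathcal Q_{l,l'}\,\rho .$$
With the constant of (4.2), put $\vartheta=C\lambda^{\alpha-1/2}\sum_{l,l'}2^{-(\gamma_2-\gamma_3)(l+l')}$. For large $\lambda$ we have $\vartheta\le\frac12$, and then
$$\rho=\sum_{k\ge0}\ \sum_{l_0,l_1,l_1',\dots,l_k,l_k'}\mathcal Q_{l_k,l_k'}\cdots\mathcal Q_{l_1,l_1'}\,\sigma^{l_0}\tag{4.3}$$
converges absolutely in $\mathfrak B$.

Evaluated at $f$, each term is a linear combination of coordinates of order $k$ and resolution $l_0+\sum_i(l_i+l_i')$. Its coefficients are obtained by applying fixed operators to $f$ and then integrating against $\nu$, so they do not involve $U$. By (4.2), the norms of the terms of order $k$, each weighted by $2^{\gamma_3\cdot\text{resolution}}$, sum to at most $C\vartheta^k$.

Since $D^j_t=\sum_l\rho_t(A_j^l(U_t)1)$, inequality (4.1) gives an expansion of $D^j$ with the same properties.

*Step 4: truncation.* Let $F^J$ be the sum of the terms of order at most $k_J$ and resolution at most $J$. Then
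$$\|F_t-F^J_t\|_p\le Ct^{-\alpha}e^{\lambda T}\big(2^{-\gamma_3J}+\vartheta^{k_J}\big).$$
Take $\lambda=k_J$. Since $k_J=o(J)$, we have $e^{\lambda T}=2^{o(J)}$. Since $k_J\log k_J/J\to\infty$, we have $\vartheta^{k_J}=(Ck_J^{\alpha-1/2})^{k_J}\le2^{-\gamma_3J}$ for large $J$. This proves the bound for large $J$, and $F^J=0$ serves for the remaining values. The last assertion follows because $t^{-2\alpha}$ is integrable. ∎

## 5. Expected Signature Matching Method

### 5.1. Empirical Estimator

Let $Y^{(1)},\dots,Y^{(N)}$ be independent with law $\mathbb P_b$. For every $\Psi\in\mathbb H$, Itô's isometry gives
$$\mathbb E_b\int_0^T\Psi_t\,dY_t=\mathbb E_\mu\int_0^T\Psi_tD_t\,dt .$$
When $\Psi$ is a coordinate, the left side is an expected Volterra signature. The right side is linear in the unknown $D$.

**Definition 5.1.** For a finite-dimensional space $V\subset\mathbb H$, let $\hat D\in V^m$ be the solution of
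$$\mathbb E_\mu\int_0^T\Psi_t\hat D_t\,dt=\frac1N\sum_{i=1}^N\Big(\int_0^T\Psi_t\,dY_t\Big)(Y^{(i)})\qquad\text{for all }\Psi\in V.\tag{5.1}$$
Put $\hat L_t=1+\int_0^t\hat D_v\cdot dY_v$. Where $\hat L_t>0$, let $\hat b^V_t$ be the projection of $\hat D_t/\hat L_t$ onto the ball of radius $H$. Elsewhere let $\hat b^V_t=0$.

The matrix of the linear system (5.1) is a Gram matrix under Wiener measure, and does not depend on the data. The drift $\hat b^V$ is admissible, so the fitted SDE does not explode.

**Proposition 5.2.** *For every admissible $b$, every $q\ge2$ and every $\Lambda\ge1$,*
$$\mathbb E\,\mathcal R(b,\hat b^V)\le C\Big(\Lambda\operatorname{dist}(D,V^m)^2+\Lambda\,(1+\dim V)\,N^{-1+4/q}+\Lambda^{-q}\Big),$$
*where $C$ depends only on $q,m,H,T$.*

The resolution is chosen from the data. Split the sample into two halves. From the first half, compute $\hat b^{V_J}$ for $1\le J\le\lceil\log_2N\rceil$. Let $\hat b$ be the one among these with the largest likelihood on the second half. By Lemma 2.3, each linear system has at most $N^{1+o(1)}$ unknowns.

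### 5.2. Consistency and Rates

**Theorem 5.3.** *The estimator $\hat b$ has the following properties.*

1. *For every admissible drift $b$, $\mathbb E\,\mathcal R(b,\hat b)\to0$ as $N\to\infty$.*
2. *For all $s,\beta,M$ and $\varepsilon>0$,*
$$\sup_{\mathcal C(s,\beta,M)}\mathbb E\,\mathcal R(b,\hat b)\le CN^{-\frac2{2+\kappa}+\varepsilon},\qquad\frac2{2+\kappa}=\min\Big\{\frac{2s}{2s+r},\frac1\beta\Big\}.$$

*The constant depends only on $\varepsilon,m,r,s,\beta,M,H,T$. The supremum is over all state spaces $\mathcal X$ and all $d$.*

*Proof.* Condition on the first half of the sample, and let $N'$ be the size of the second half. Write $\mathcal R_J=\mathcal R(b,\hat b^{V_J})$. Let $S_J$ be the log-likelihood ratio of $\hat b^{V_J}$ against $b$ on the second half. Then $\mathbb ES_J=-N'\mathcal R_J/2$, and Lemma 2.1 gives
$$\mathbb Ee^{S_J/2}=\Big(1-\tfrac12\mathfrak h(b,\hat b^{V_J})^2\Big)^{N'}\le e^{-cN'\mathcal R_J}.$$
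Sum over $J$ and apply Jensen's inequality. For the selected index $\hat J$, this gives
$$\mathbb E\big[S_{\hat J}/2+cN'\mathcal R_{\hat J}\big]\le\log\lceil\log_2N\rceil .$$
Since $S_{\hat J}\ge S_J$ for every $J$, averaging over the first half yields
$$\mathbb E\,\mathcal R(b,\hat b)\le C\Big(\min_J\mathbb E\,\mathcal R_J+\frac{\log N}N\Big).\tag{5.2}$$

For (1), fix $J$ and $\Lambda$, and use Proposition 5.2 with $q=8$. The upper limit of the risk is at most $C(\Lambda\operatorname{dist}(D,V_J^m)^2+\Lambda^{-8})$. Let $J\to\infty$, using Lemma 2.3, and then let $\Lambda\to\infty$.

For (2), take $\gamma>0$ with $\gamma\kappa<1$, choose $2^J\asymp N^{1/(1+2\gamma)}$, and put $\Lambda=N^{1/q}$. Theorem 4.2, Lemma 2.3 and Proposition 5.2 give
$$\mathbb E\,\mathcal R_J\le CN^{-\frac{2\gamma}{1+2\gamma}+\eta+\frac5q}.$$
Now take $\eta$ small, $q$ large, and $\gamma$ close to $1/\kappa\in(0,\infty]$, and apply (5.2). ∎

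## 6. Optimality of the Rates

We show that both terms in $\kappa$ are necessary. Below, $|\theta-\theta'|$ denotes Hamming distance.

**Lemma 6.1.** *Let $(b_\theta)_{\theta\in\{0,1\}^k}$ be admissible drifts. Suppose that $\mathcal R(b_\theta,b_{\theta'})\ge c_1|\theta-\theta'|/N$ for all pairs, and that $\mathcal R(b_\theta,b_{\theta'})\le c_2/N$ when $|\theta-\theta'|=1$. Then every estimator $\tilde b$ based on $N$ trajectories satisfies $\max_\theta\mathbb E\,\mathcal R(b_\theta,\tilde b)\ge ck/N$, where $c=c(c_1,c_2,H,T)>0$.*

**Lemma 6.2.** *If $|b|\le\delta\le H$ and $g$ is a bounded progressive process, then for every $q\ge2$,*
$$\Big|\mathbb E_b\int_0^Tg_t^2\,dt-\|g\|_{\mathbb H}^2\Big|\le\tfrac12\|g\|_{\mathbb H}^2+C_q\,\delta^q\sup|g|^2 .$$

**Theorem 6.3.** *The following hold for all large $N$.*

1. *Let $r\ge1$. Suppose that the occupation measure $\mathbb E_\mu\int_0^T\mathbf 1\{U_t\in\cdot\}\,dt$ has a density between two positive constants on some cube. This holds for $U=Y\bmod1$. Then the minimax risk over the drifts $b_t=h(U_t)$ with $|h|\le H$ and $\|h\|_{C^s}\le M$ is at least $cN^{-2s/(2s+r)}$.*
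2. *Let $\beta>1$. Fix a reference signal with a real coordinate $\xi_t=\xi(X_t)$ such that $\xi_0=0$, $\xi_t-t$ is nondecreasing, and $(\xi_t-t)/t^\beta$ is tight as $t\to0$. Then the minimax risk over the systems with $a=0$ and $h=h(\xi)$, $|h|\le\min\{H,1\}$, is at least $cN^{-1/\beta}$.*

*Consequently, if $r=0$ or $U$ is as in (1), and $M\ge M_0(\beta,T)$, the minimax risk over $\mathcal C(s,\beta,M)$ is $N^{-2/(2+\kappa)+o(1)}$.*

*Proof.* In both constructions only the first component of $h$ is nonzero, and $\psi$ is a smooth bump with values in $[0,1]$, supported in the open unit cube.

(1) Let $w=N^{-1/(2s+r)}$. Place $k\asymp w^{-r}$ disjoint cubes of side $w$, with corners $u_i$, inside the given cube. Put
$$h_\theta(u)=c_0w^s\sum_i\theta_i\,\psi\big((u-u_i)/w\big).$$
For small $c_0$, these functions satisfy the required bounds. Apply Lemma 6.2 with $g=(h_\theta-h_{\theta'})(U)$ and $q>r/s$. It gives
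$$\mathcal R(b_\theta,b_{\theta'})\asymp w^{2s+r}|\theta-\theta'|=|\theta-\theta'|/N .$$
Lemma 6.1 now gives the lower bound $ck/N\asymp N^{-2s/(2s+r)}$.

(2) Let $\tau=c_0N^{-1/\beta}$ and $k=\lfloor N\tau\rfloor$. Put
$$h_\theta(x)=\min\{H,1\}\sum_{i=1}^k\theta_i\,\psi(Nx-i+1).$$
Let $g=h_\theta-h_{\theta'}$, and let $\|\cdot\|$ denote the norm of $L^2(0,\tau)$. Then $\|g\|^2\asymp|\theta-\theta'|/N$ and $\|g'\|\le CN\|g\|$.

The path $\xi$ increases with speed at least $1$, so $\int_0^Tg(\xi_t)^2dt\le\|g\|^2$. Revealing $X$ can only increase the Kullback–Leibler divergence. Hence $\mathcal R(b_\theta,b_{\theta'})\le\|g\|^2$.

For the reverse bound, note that $|g(\xi_t)-g(t)|\le\int_t^{t+\xi_\tau-\tau}|g'|$ for $t\le\tau$. By Young's inequality and the preceding bound,
$$\mathbb E\|g\circ\xi-g\|\le\|g\|\;\mathbb E\min\{2,\ CN(\xi_\tau-\tau)\}\le\tfrac12\|g\|.$$
The last step holds by tightness, once $c_0$ is small. The statistic $\Xi=\int_0^\tau g(t)\,dY^1_t$ therefore satisfies
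$$\mathbb E_\theta\Xi-\mathbb E_{\theta'}\Xi=\int_0^\tau g(t)\,\mathbb Eg(\xi_t)\,dt\ge\tfrac12\|g\|^2 .$$
Its second moment under either law is at most $C\|g\|^2$. By Cauchy–Schwarz,
$$|\mathbb E_\theta\Xi-\mathbb E_{\theta'}\Xi|^2\le2\,\mathfrak h(b_\theta,b_{\theta'})^2\,\big(\mathbb E_\theta\Xi^2+\mathbb E_{\theta'}\Xi^2\big).$$
So $\mathcal R(b_\theta,b_{\theta'})\ge c\|g\|^2$ by Lemma 2.1. Lemma 6.1 gives the lower bound $ck/N\asymp N^{-1/\beta}$.

For the last assertion, use a one-point hidden space in (1), Example 3.3(d) in (2), and Theorem 5.3. If $\kappa=0$, apply Lemma 6.1 to two constant drifts at distance $N^{-1/2}$. ∎

**Remark 6.4.** For an integer $\beta\ge2$, the exponent $1/\beta$ is already forced by a fixed smooth planar diffusion. Take $X=(\xi,B)$ with $d\xi_t=\big(1+(1-\cos B_t)^{\beta-1}\big)dt$ and $\xi_0=0$. It satisfies the hypothesis of (2), and it falls under Example 3.3(c) with $\ell=2\beta$.

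**Remark 6.5.** Hidden coordinates must receive noise of their own, directly or through brackets. The noiseless coordinate $\int_0^tY^1_v\,dv$ in the motivating example of [20] is a functional of $Y$. Taken modulo $1$, it is an additional covariate. Theorem 6.3(1) with $r=m+1$ then shows that it does lower the exponent.

## 7. Learning from a Single Trajectory

Let $\mathcal D(d,s,M)$ be the class of systems (1.1) on $[0,\infty)$ with $X$ on $\mathbb T^d$, any initial law $\nu$, covariate $U=Y\bmod1$, and $(h,a)$ as in Definition 3.2. In this section $\kappa=m/s$. A *predictor* is a progressive process that does not depend on the system.

**Theorem 7.1.** *There is one predictor $\hat b$ such that, for all $d,s,M$ and $\varepsilon>0$ and all integers $n\ge1$,*
$$\sup_{\mathcal D(d,s,M)}\mathbb E_b\int_0^n|\hat b_t-b_t|^2dt\le Cn^{\frac m{2s+m}+\varepsilon},$$
*with $C$ independent of $n$. For every predictor and all large $n$, the supremum is at least $cn^{m/(2s+m)}$.*

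The predictor is a Bayesian mixture, and we make no claim about its computational cost.

We need two lemmas. Kernels act on bounded functions on $\mathbb T^d$, and $\|\cdot\|$ denotes the supremum norm or the corresponding operator norm.

**Lemma 7.2.** *For $y\in\mathbb T^m$, use the covariate $y+Y\bmod1$ on $[0,1]$. There is a jointly measurable kernel $K(y,Y;x,x')$ such that $\rho_1(f)=\nu Kf$ almost surely, for each $\nu$ and bounded $f$. The variable*
$$\mathcal S=\sup K+\sup(1/K)+[K]_{1/4}$$
*has moments of all orders under $\mu$, bounded uniformly in $y$ and over $\mathcal D(d,s,M)$. Here $[K]_{1/4}$ is the Hölder seminorm in $(x,x')$.*

Let $K_i$ be this kernel evaluated at $U_{i-1}$ and the increments of $Y$ on $[i-1,i]$. The Markov property gives $\rho_i(f)=\nu K_1\cdots K_if$.

Let $\Pi$ be the operator that averages over the cubes of a partition of $\mathbb T^d$. The next lemma says that predictions depend essentially only on short products of kernels, seen through $\Pi$.

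**Lemma 7.3.** *Let $K_1,\dots,K_\tau$ and $K_1',\dots,K_\tau'$ be kernels with values in $[\Theta^{-1},\Theta]$, and let $q\ge1$. Suppose that*
$$\|(I-\Pi)K_i\|,\ \|(I-\Pi)K_i'\|\le\zeta\le\frac1{2\Theta},\qquad\big\|\Pi(K_{i+1}\cdots K_{i+j}-K'_{i+1}\cdots K'_{i+j})\Pi\big\|\le\delta$$
*for all $i$ and all $1\le j\le\min\{q,\tau-i\}$. Put*
$$\mathcal E=\tau\Theta^{2q+6}(\delta+\zeta^q)+\Theta^2e^{-(\tau-1)/\Theta^2}.$$
*For probability measures $\nu,\nu'$, let $\mathsf p=\nu K_1\cdots K_\tau1/\nu K_1\cdots K_{\tau-1}1$, and define $\mathsf p'$ in the same way from $\nu'$ and the $K_i'$. If $\mathcal E\le c_q$, then $|\mathsf p'/\mathsf p-1|\le C_q\mathcal E$.*

*Proof of Theorem 7.1.* Fix a small $\eta>0$, let $n$ be large, and set
$$q=\lceil4/\eta\rceil,\quad\Lambda=\lceil n^\eta\rceil,\quad\Theta=n^{\eta/(10q)},\quad\tau=\lceil\Theta^3\rceil+1,\quad\delta_0=n^{-1/(2+\kappa)}.$$
Partition $\mathbb T^d$ into cubes of side $1/\Lambda$. Constants in exponents $O(\eta)$ depend only on $d$ and $\kappa$. A large exponent $p$ is fixed in Step 2.

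*Step 1: a finite net.* For cubes $z,z'$ and $1\le j\le q$, let
$$F_{z,z',j}=\nu_zK_1\cdots K_j\mathbf 1_{z'},$$
where $\nu_z$ is uniform on $z$. Regard it as a function of the starting point $y$ and of the increments of $Y$, with norm $\sup_y\|\cdot\|_p$. Its norm is bounded by a constant.

This function equals $\rho_j(\mathbf 1_{z'})$ for the initial law $\nu_z$, so Theorem 4.2 applies with $T=q$. The approximating coefficients do not depend on $y$. With Lemma 2.3, it follows that all these functions lie within $\delta_0$ of one linear space, of dimension at most $\delta_0^{-\kappa}n^{O(\eta)}$. By the volume bound in finite-dimensional normed spaces, they are covered by $\exp(\delta_0^{-\kappa}n^{O(\eta)})$ balls of radius $2\delta_0$.

Classify systems by assigning a ball to each of their $q\Lambda^{2d}$ functions, and pick one system from each class. This gives a finite set $\mathcal N$ with
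$$\log|\mathcal N|\le n^{\frac\kappa{2+\kappa}+O(\eta)}.\tag{7.1}$$

*Step 2: systems in one class are close on $[0,n]$.* Take two systems in the same class, with drifts $b,b'$, and let $i>\tau$. Let $\Omega_i$ be the event that, within the time window $[i-\tau,i]$:

- $\mathcal S,\mathcal S'\le\Theta$ on every unit interval;
- $|F_{z,z',j}-F'_{z,z',j}|\le n^\eta\delta_0$ for all $z,z'$, on every run of $j\le q$ consecutive unit intervals.

Each condition involves only $U$ at an integer time and the increments of $Y$ over at most the next $q$ time units. Under any admissible drift, the conditional density of these increments has $L^2(\mu)$ norm at most $e^{H^2q/2}$. By the Cauchy–Schwarz and Markov inequalities, each condition fails with probability at most $C\Theta^{-p/2}$. There are $n^{O(\eta)}$ conditions. Choose $p$ so large that $\Omega_i^c$ has probability at most $C/n$ under every admissible drift.

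On $\Omega_i$, Lemma 7.3 applies to the kernels of the window, with $\zeta=\Theta(\sqrt d/\Lambda)^{1/4}$ and $\delta=\Lambda^dn^\eta\delta_0$. Since $\zeta^q\le C\Theta^q/n$, we have $\mathcal E\le n^{O(\eta)}\delta_0$. So the conditional densities $\mathsf p_i=L_i/L_{i-1}$ and $\mathsf p_i'=L_i'/L'_{i-1}$ satisfy
$$|\mathsf p_i'/\mathsf p_i-1|\le n^{O(\eta)}\delta_0\quad\text{on }\Omega_i .$$
Apply Lemma 2.1 conditionally on $\mathcal F_{i-1}$. On $\Omega_i^c$, use $(\sqrt{\mathsf p_i}-\sqrt{\mathsf p_i'})^2\le\mathsf p_i+\mathsf p_i'$. The two resulting terms are probabilities of $\Omega_i^c$ under admissible drifts, namely $b$ and the drift that switches from $b$ to $b'$ at time $i-1$. Hence
$$\mathbb E_b\int_{i-1}^i|b_t-b_t'|^2dt\le n^{O(\eta)}\delta_0^2+C/n .$$
The first $\tau$ intervals contribute at most $4H^2\tau$. Summing over $i$ gives
$$\mathbb E_b\int_0^n|b_t-b_t'|^2dt\le n^{\frac\kappa{2+\kappa}+O(\eta)}.\tag{7.2}$$

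*Step 3: mixing.* Build these nets for all integers $d,M$, all rational $s,\eta$ with $\eta$ small, and all large $n$. Enumerate their members as $b^1,b^2,\dots$. Give each member of $\mathcal N$ a weight $w_k=c(d,M,s,\eta)\,n^{-2}|\mathcal N|^{-1}$, with the constants chosen so that $\sum_kw_k=1$. The mixture $\sum_kw_k\mathbb P_{b^k}$ has the admissible drift
$$\hat b_t=\sum_kw_kL_t^kb_t^k\Big/\sum_kw_kL_t^k .$$
On $[0,n]$, for every $k$,
$$\mathrm{KL}(\mathbb P_b\|\mathbb P_{\hat b})\le\log(1/w_k)+\mathrm{KL}(\mathbb P_b\|\mathbb P_{b^k}).$$
Since $\kappa/(2+\kappa)=m/(2s+m)$, the upper bound follows from (7.1) and (7.2). For irrational $s$, use a slightly smaller rational value.

*Step 4: the lower bound.* By projecting, we may assume that the predictor $\tilde b$ is admissible. Partition $[0,1]^m$ into $k=w^{-m}$ cubes of side $w$, and let $g_j=c_0w^s\psi((\cdot-u_j)/w)$ as in Theorem 6.3. For $\theta$ uniform on $\{\pm1\}^k$, let the first component of $h$ be $\sum_j\theta_jg_j(u)$, and let the others vanish.

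Put $I_j=\int_0^ng_j(U_t)^2dt$. Each unit interval contributes at most $c_0^2w^{2s}$ to $I_j$. By Lemma 6.2 and the lower bound for the heat kernel on the torus, the conditional mean of this contribution is at least $cw^{2s+m}$. Iterated conditioning gives
$$\mathbb E\exp\big(-I_j/(c_0^2w^{2s})\big)\le e^{-cnw^m}.$$
Take $w^{-1}=\lfloor c_1n^{1/(2s+m)}\rfloor$ with $c_1$ small. Then $I_j\ge5$ with probability tending to $1$, uniformly in $j$.

Now $\int_0^ng_j(U_t)\,dY^1_t$ equals $\theta_jI_j$ plus a martingale with bracket $I_j$. By the exponential supermartingale bound, its sign differs from $\theta_j$ with probability at most $e^{-5/2}+o(1)$. Fano's inequality and the independence of the $\theta_j$ show that the mutual information between $\theta$ and $Y_{[0,n]}$ is at least $ck$. The average of $\mathrm{KL}(\mathbb P_{b_\theta}\|\mathbb P_{\tilde b})$ over $\theta$ is at least this mutual information, and $k\asymp n^{m/(2s+m)}$. ∎

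## Appendix A. Notation and Conventions

| Symbol | Description |
|---|---|
| $m,\ d,\ r$ | dimensions of the observation, the hidden noise and the covariate |
| $s,\ \beta,\ \kappa$ | smoothness, smoothing index, and $\max\{r/s,2(\beta-1)\}$ |
| $\mu,\ \mathbb P_b$ | Wiener measure and the law with drift $b$ |
| $L,\ D,\ \rho$ | likelihood ratio, its integrand $Lb$, and the unnormalized filter |
| $\mathcal R,\ \mathfrak h$ | squared drift error and Hellinger distance |
| $V_J$ | span of coordinates of resolution at most $J$ and order at most $k_J$ |

The constants $c,C>0$ may change from line to line.

## Appendix B. Proofs of Lemmas and Propositions

*Proof of Lemma 2.1.* The upper bound is the standard inequality $\mathfrak h^2\le\mathrm{KL}$. For the lower bound, work under $\mathbb P_b$. There $L_T'/L_T=e^{\mathsf M-\mathsf Q/2}$, where $\mathsf M=\int_0^T(b'-b)\cdot dW$ has bracket $\mathsf Q\le4H^2T$. By Hölder's inequality,
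$$1-\tfrac12\mathfrak h^2=\mathbb E_b\Big[\big(e^{3\mathsf M/4-9\mathsf Q/32}\big)^{2/3}e^{-\mathsf Q/16}\Big]\le\big(\mathbb E_be^{-3\mathsf Q/16}\big)^{1/3}\le1-c\,\mathbb E_b\mathsf Q .$$
Finally, $\mathbb E_b\mathsf Q=\mathcal R(b,b')$. ∎

*Proof of Lemma 2.3.* Choose bases of the spaces $\mathcal T_l$ and $\mathcal U_l$. A coordinate of order $k$ is multilinear in its $2k+2$ functions. So the number of spanning coordinates is at most
$$2^{(1+\eta/2)J}\sum_{k\le k_J}(m+1)^k\Big(\sum_{l\ge0}(l+1)^{r+3}2^{-\eta l/2}\Big)^{2k+2}.$$
The sum over $k$ is $2^{o(J)}$, because $k_J=o(J)$.

By the Wiener chaos expansion, the processes
$$\int_{0<t_1<\dots<t_k<t}g(t_1,\dots,t_k,t)\,dY^{j_1}_{t_1}\cdots dY^{j_k}_{t_k},$$
with $g$ square integrable and all $j_i\ge1$, span a dense subspace of $\mathbb H$. The union of the $\mathcal T_l$ is dense in $L^2(0,T)$. Hence $g$ is an $L^2$ limit of sums of products $\varphi_0(t_1)\varphi_1(t_2-t_1)\cdots\varphi_k(t-t_k)$ with factors in this union. Each product defines a coordinate that lies in $V_J$ for all large $J$. ∎

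*Proof of Proposition 3.4.* By Cauchy–Schwarz, we may take $\Sigma_t=(M\,\mathbb E_{\mathbb Q}Z_t^2)^{1/2}$. Its moments are bounded because $|(h,a)|\le M$.

Let $f$ be bounded. Multiply
$$Z_t=1+\int_0^tZ_vh(X_v,U_v)\cdot dY_v+\int_0^tZ_va(X_v,U_v)\cdot dB_v$$
by $f(X_t)$ and integrate with respect to $\mathbb Q$. The first term gives $\nu(P_tf)$. The process $Y$ is independent of the whole signal, so $f(X_t)$ can be moved inside the $dY$ integral. The stochastic Fubini theorem and the Markov property at time $v$ then give the terms $j\ge1$ of (3.2). For fixed $Y$, identity (3.1) with $\zeta=Za$ gives the term $j=0$. When $E=L^2(\pi)$, the equation extends to all $f\in E$ by continuity.

The density of $Y$ on $\mathcal F_t$ is $\rho_t(1)$. For $f=1$, the $dB$ integral has $\mathbb Q$-mean zero. This gives the formula for $D$, and $|D_t|\le HL_t$ because $|h|\le H$. ∎

*Proof of Lemma 4.1.* We construct the $n$th partial sums. The functions $A_j^l$ and $R_j^l$ are their successive differences. For boundedly many initial values of $n$ we use the approximation $0$, at the cost of a constant.

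If $r=0$, then $A_j$ is constant. Otherwise, on each cube of side $2^{-\lfloor n/r\rfloor}$, replace $(h,a)(x,\cdot)$ by its Taylor polynomial of degree $s_0$. The error is at most $C2^{-ns/r}\le C2^{-\gamma_1n}$, uniformly in $x$. This bounds the operator norm for either choice of $E$.

Fix an integer $k\ge\gamma_1$. The semigroup property gives $P_t'=P_v'P_{t-v}$ for $0<v<t$. By induction, $P_t$ is smooth and $P_t^{(k)}=(P'_{t/k})^k$. Similarly, $G_t^{(k)}=G_{t/2}P^{(k)}_{t/2}$. Thus
$$\|P_t^{(k)}\|\le Ct^{-k\beta},\qquad\|G_t^{(k)}\|\le Ct^{-k\beta-1/2}.$$

A piece in the definition of $\mathcal T_n$, with left endpoint $t_0$, has length at most $2^{-n}t_0$. Put $x=2^{-n}t_0^{1-\beta}$. On this piece, approximate $P_t$ by its Taylor polynomial of degree $k-1$ if $x\le1$, and by $0$ otherwise. The error is at most
$$C\min\{1,x^k\}\le Cx^{\gamma_1}\le C2^{-\gamma_1n}t^{-\alpha}.$$
On $(0,2^{-n^2}T]$, the error is at most $M\le C2^{-\alpha n^2}t^{-\alpha}\le C2^{-\gamma_1n}t^{-\alpha}$. The same construction applies to $G_t$, with an additional factor $t^{-1/2}$. ∎

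*Proof of Proposition 5.2.* Put $\Delta_t=|\hat D_t-D_t|+H|\hat L_t-L_t|$. If $|\hat L_t-L_t|\le L_t/2$, then $|\hat D_t/\hat L_t-b_t|\le2\Delta_t/L_t$. Otherwise $2H\le4\Delta_t/L_t$. In both cases,
$$|\hat b^V_t-b_t|\le\min\{2H,\ 4\Delta_t/L_t\}.$$
Split $\mathcal R=\mathbb E_\mu\int_0^T L_t|\hat b^V_t-b_t|^2dt$ according to whether $L_t\ge1/\Lambda$. Itô's isometry and the negative moments of $L_t$ give
$$\mathcal R(b,\hat b^V)\le C\Lambda\|\hat D-D\|_{\mathbb H^m}^2+C\Lambda^{-q}.\tag{B.1}$$

Let $(e_i)$ be an orthonormal basis of $V$, and put $k=m\dim V$. The $k$ entries of $F=(\int_0^Te_i\,dY^j)_{i,j}$ are orthonormal in $L^2(\mu)$. If $\bar F$ is the sample mean of $F$, then
$$\|\hat D-D\|^2_{\mathbb H^m}=\operatorname{dist}(D,V^m)^2+|\bar F-\mathbb E_bF|^2 .$$

Let $\Omega_0=\{|F|^2\le kN^4\}$. Then $\mu(\Omega_0^c)\le N^{-4}$, so $\mathbb P_b(\Omega_0^c)\le CN^{-2}$. Since $\mathcal R\le4H^2T$, the event that some sample lies outside $\Omega_0$ contributes at most $C/N$ to the risk. Off this event, $\bar F$ is the sample mean of $F\mathbf 1_{\Omega_0}$.

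By Bessel's inequality, the squared bias of that mean is at most $\mathbb E_\mu[L_T^2\mathbf 1_{\Omega_0^c}]\le CN^{-2}$. With $1/q+1/q'=1$, its variance is at most
$$\frac1N\|L_T\|_q\Big(\mathbb E_\mu\big[|F|^{2q'}\mathbf 1_{\Omega_0}\big]\Big)^{1/q'}\le\frac CN\Big((kN^4)^{q'-1}k\Big)^{1/q'}=CkN^{-1+4/q}.$$
Insert these bounds in (B.1). ∎

*Proof of Lemma 6.1.* Projecting $\tilde b$ onto the ball of radius $H$ reduces its loss, so we may assume that it is admissible. Let $\hat\theta$ minimize $\mathfrak h(b_{\hat\theta},\tilde b)$. Then $\mathfrak h(b_\theta,b_{\hat\theta})\le2\mathfrak h(b_\theta,\tilde b)$, and Lemma 2.1 gives $|\hat\theta-\theta|\le CN\,\mathcal R(b_\theta,\tilde b)$.

For neighbouring $\theta,\theta'$, the laws of the full sample have Kullback–Leibler divergence at most $c_2/2$. Assouad's lemma [22, Theorem 2.12] then gives $\max_\theta\mathbb E|\hat\theta-\theta|\ge\frac k4e^{-c_2/2}$. ∎

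*Proof of Lemma 6.2.* The difference equals $\mathbb E_\mu\int_0^T(L_t-1)g_t^2\,dt$. We have $|L_t-1|\le\frac12+2^{q-1}|L_t-1|^q$, and Burkholder's inequality gives $\|L_t-1\|_q\le C_q\delta$. ∎

*Proof of Lemma 7.2.* Lift $x,x'$ to $\mathbb R^d$. Let $X_t=x+t(x'-x)+\mathsf w_t$, where $\mathsf w$ is a standard Brownian bridge independent of $Y$. Then $dX_t=dB^0_t+v_t\,dt$, where $B^0$ is a Brownian motion and $v_t=x'-x-\mathsf w_t/(1-t)$. For an interval $I\subset[0,1]$, put
$$Z_I=\exp\Big(\int_Ih\cdot dY+\int_Ia\cdot dX-\frac12\int_I(|h|^2+|a|^2)\,dt\Big).$$

In this proof, $C_*$ denotes a quantity of the form $e^{C_p(1+|x-x'|)}$, and $L^p$ norms include the randomness of $\mathsf w$. We have $\|\int_I|v_t|\,dt\|_p\le C_*|I|^{1/2}$. By Fernique's theorem, $\int_0^1|\mathsf w_t|(1-t)^{-1}dt$ has Gaussian tails. Hence
$$\|Z_I^{\pm1}\|_p\le C_*,\qquad\|Z_{[0,1]}-Z_{[\delta,1-\delta]}\|_p\le C_*\delta^{1/2}.\tag{B.2}$$
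Let $k(x,x')=\mathbb E[Z_{[0,1]}\mid Y]$. Jensen's inequality gives $\|k^{\pm1}\|_p\le C_*$.

Move the two endpoints by at most $\delta\le\frac14$. This adds an affine function of size at most $\delta$ to $X$. On $[\delta,1-\delta]$, that function agrees with one that vanishes at $0$ and $1$ and has Cameron–Martin norm at most $C\delta^{1/2}$. So the effect on $\mathbb E[Z_{[\delta,1-\delta]}\mid Y]$ is to insert a density $\mathsf R$ with $\|\mathsf R-1\|_p\le C_p\delta^{1/2}$. By (B.2) and Hölder's inequality, $k(x,x')$ changes by at most $C_*\delta^{1/2}$ in $L^p$.

Let $\phi$ be the standard Gaussian density on $\mathbb R^d$, and set
$$K(x,x')=\sum_{z\in\mathbb Z^d}\phi(x'+z-x)\,k(x,x'+z).$$
Conditioning Brownian motion on its endpoint gives $\rho_1(f)=\nu Kf$. The Gaussian weights absorb $C_*$. Thus $K$ and $1/K$ are bounded and $\frac12$-Hölder as maps from $\mathbb T^d\times\mathbb T^d$ into every $L^p$, uniformly in $y$ and in the system. Kolmogorov's continuity theorem gives the moment bounds for $\mathcal S$. Versions that are jointly measurable in $y$ exist by [21]. ∎

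*Proof of Lemma 7.3.* We first compare the two sequences when both start from Lebesgue measure. Put $f_i=K_{i+1}\cdots K_\tau1$, with $f_\tau=1$, and $u_i=\int f_i$. Define $f_i'$ and $u_i'$ in the same way. The kernel bounds give, for both sequences,
$$\Theta^{-2}u_i\le f_i\le\Theta^2u_i,\qquad u_{i+j}\le\Theta^ju_i.\tag{B.3}$$

Define the memory operators
$$\Gamma_{i,j}=K_{i+1}(I-\Pi)K_{i+2}\cdots(I-\Pi)K_{i+j}\Pi,$$
and $\Gamma'_{i,j}$ likewise. Since $(I-\Pi)1=0$, we have $f_i'=\sum_{j=1}^{\tau-i}\Gamma'_{i,j}f'_{i+j}$ for $i<\tau$. Put
$$g_i=\sum_{j=1}^{\tau-i}\Gamma_{i,j}f'_{i+j},\qquad g_\tau=1,\qquad e_i=\Pi(f_i'-g_i).$$
Separating the term $j=1$ gives
$$g_i=K_{i+1}\big(\Pi f'_{i+1}+(I-\Pi)g_{i+1}\big)=K_{i+1}(g_{i+1}+e_{i+1}).$$
Iterating this identity, and using that $\Pi$ preserves integrals,
$$g_k+e_k-f_k=\sum_{i=k}^{\tau-1}K_{k+1}\cdots K_i\,e_i,\qquad\int(g_k+e_k)=u_k'.\tag{B.4}$$

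We now bound $e_i=\sum_j\Pi(\Gamma'_{i,j}-\Gamma_{i,j})f'_{i+j}$. For $j\le q$, expand the factors $I-\Pi$. This writes $\Pi\Gamma_{i,j}$ as a signed sum of $2^{j-1}$ products of at most $j$ blocks $\Pi K\cdots K\Pi$. Therefore $\|\Pi(\Gamma'_{i,j}-\Gamma_{i,j})\|\le q(2\Theta)^q\delta$. For $j>q$, this norm is at most $2\Theta\zeta^{j-1}$. By (B.3) and $\zeta\Theta\le\frac12$,
$$\|e_i\|\le\epsilon u_i',\qquad\text{where }\epsilon=C_q\Theta^{2q+4}(\delta+\zeta^q).$$

Let $\mathsf R=\max_iu_i'/u_i$. Then $|e_i|\le\epsilon\Theta^2\mathsf Rf_i$ by (B.3). The kernels are positive and $K_{k+1}\cdots K_if_i=f_k$. So integrating (B.4) gives
$$|u_k'-u_k|\le\tau\epsilon\Theta^2\mathsf R\,u_k\qquad\text{for all }k.$$
For small $\mathcal E$, this forces $\mathsf R\le2$, and then $|u_0'/u_0-1|\le C_q\mathcal E$. The same argument applies with $\tau-1$ in place of $\tau$. This proves the lemma when $\nu$ and $\nu'$ are Lebesgue measure.

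It remains to change the initial measure. For any $\nu$, the number $\mathsf p$ is an average of
$$\chi(x)=\frac{K_1\cdots K_\tau1(x)}{K_1\cdots K_{\tau-1}1(x)}=\tilde K_1\cdots\tilde K_{\tau-1}(K_\tau1)(x).$$
Here $\tilde K_i(x,x')=K_i(x,x')v_i(x')/K_iv_i(x)$, with $v_i=K_{i+1}\cdots K_{\tau-1}1$. Each $\tilde K_i$ is a Markov kernel bounded below by $\Theta^{-2}v_i(x')/\int v_i$, so it contracts oscillations by the factor $1-\Theta^{-2}$. Since $\Theta^{-1}\le K_\tau1\le\Theta$, the relative oscillation of $\chi$ is at most $\Theta^2e^{-(\tau-1)/\Theta^2}$. The same holds for the primed kernels. ∎
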